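# Exact transfer amplitudes and complete resonant conversion of colliding quantum bright solitons in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ attractive bosons, bound into two quantum solitons that collide repeatedly in a weak harmonic trap. Holdaway, Weiss and Gardiner predicted that phase matching enhances the transfer from two equal solitons to a superposition with $N-1$ atoms on one side and one atom on the other. Their theory left the coupling undetermined and held only for small transfer, and their simulations had $N=4$. We obtain, in closed form, the matrix element of the trap between any two different two-soliton configurations of equal energy. For the transfer above it is a product that never vanishes. We then prove that every even $N\ge4$ has resonances at which a trap level is converted with fidelity tending to one, even when break-up channels are open. The conversion time scales as $g^4(27/16)^N$, up to powers of $N$, where $g$ is the interaction strength. A leading-order argument shows that displaced solitons are only partly converted at fixed $g$, and that a slow sweep of $g$ removes this limit.

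## I. Introduction

Attractive bosons in one dimension bind into bright solitons, which have been produced and made to collide in harmonic traps [1]. At the many-body level these are the bound states, or strings, of the Lieb–Liniger model [2]. Without an axial potential the model is integrable, and collisions only shift phases [3]. Any exchange of atoms, and the number entanglement that it creates, requires integrability to be broken.

Holdaway, Weiss and Gardiner [4] proposed that the trap itself can do this efficiently. At special interaction strengths, successive collisions add their transfer amplitudes in phase. Their two-state model contains an unknown coupling and a period correction fitted to simulations. It does not say how much population is eventually transferred. For $N>4$, configurations with three or more solitons cannot be excluded energetically, and the survival of the resonance was left as a conjecture.

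Collisional entanglement has also been studied for fast solitons [5], for distinguishable solitons [6], and with simulations beyond mean-field theory [7]. Tanaka and Nishida [8] recently treated two strings of arbitrary size under a three-body perturbation, but excluded rearrangement. Density form factors are known as $N\times N$ determinants [9], which Calabrese and Caux reduced to products when one state is a single string [10]. Trap levels of two clusters can be expressed through their scattering data [11], but this requires the rearrangement amplitude as an input. We are not aware of an earlier evaluation of that amplitude.

Here we calculate the amplitude for all $N$, and use it to settle the conjecture in the weak-trap limit. The main results are the closed form (14), the transfer amplitude (16), and the Rabi oscillation (20).

Section II sets up the model. Section III evaluates the mixing between number configurations. Section IV describes the resonances, and Sec. V concludes. Two proofs are given in the appendices. The discussion of displaced solitons in Sec. IV C is a leading-order argument and is not covered by these proofs.

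## II. Model

### A. Hamiltonian and units

In oscillator units, the Hamiltonian of Ref. [4] is $\sum_j(-\partial_j^2+x_j^2)/2+g\sum_{j<k}\delta(x_j-x_k)$ with $g<0$. We measure lengths in units of $1/|g|$ and energies in units of $g^2$, and remove the center of mass $X$. This gives

$$H=H_0+\omega^2V,\qquad V=\frac12\sum_j(x_j-X)^2,\qquad \omega=g^{-2},\tag{1}$$

where $H_0$ is the untrapped Hamiltonian with coupling $-1$. The weak-trap limit is $\omega\to0$ at fixed $N$ and fixed energy.

We work on $x_1<\dots<x_N$ and integrate over the $N-1$ gaps between neighboring atoms. The interaction becomes the condition $(\partial_{j+1}-\partial_j)\psi=-\psi$ at $x_{j+1}=x_j$.

### B. Soliton states without the trap

The Bethe functions are sums over permutations,

$$\psi_z=\sum_{\mathcal P}\prod_{j<k}\left(1-\frac1{z_{\mathcal Pk}-z_{\mathcal Pj}}\right)\exp\sum_jz_{\mathcal Pj}x_j .\tag{2}$$

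A soliton of $m$ atoms and velocity $p$ is the string $z_j=ip+(m+1)/2-j$, $j=1,\dots,m$. Its internal wave function is $m\chi_m$, with $\chi_m$ normalized, and its internal energy is $-m(m^2-1)/24$. A *channel* $\gamma$ is a partition of $N$ into soliton sizes. Its threshold $\mathcal E_\gamma$ is the sum of the internal energies.

A term of Eq. (2) survives only if it keeps each string in order. It then decays exponentially in the gap $x_{l+1}-x_l$, unless its first $l$ entries form complete strings. Terms that do not interleave strings describe separated solitons. In these terms, each approaching pair with sizes $m,m'$ and relative speed $v$ contributes the factor [3,10]

$$\Lambda=\prod_{l=|m-m'|/2}^{(m+m')/2-1}\frac{v-i(l+1)}{v+il}=|\Lambda|e^{-i\delta},\qquad \delta=\sum_l\left(\arctan\frac lv+\arctan\frac{l+1}v\right).\tag{3}$$

A receding pair contributes $\Lambda^*$. The string states, divided by $\prod m\prod|\Lambda|$, are complete and orthonormal with the plane-wave normalization for the soliton momenta [10,12].

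Let $N=2n\ge4$. Channel $a=(n,n)$ has rapidities $y$ and velocities $\pm p$. Channel $b=(N-1,1)$ has rapidities $z$ and velocities $q$ and $-(N-1)q$. Since $\mathcal E_a-\mathcal E_b=N(n-1)^2/8$, the energies agree when

$$(N-1)q^2=p^2+(n-1)^2/4 .\tag{4}$$

The relative speeds are $v_a=2p$ and $v_b=Nq$. The real, reflection-even states with unit incoming flux are

$$\Psi_a=\frac{\psi_y}{n^2|\Lambda_a|\sqrt{v_a}},\qquad \Psi_b=-\frac{\psi_z+\psi_{-z}}{\sqrt2\,(N-1)|\Lambda_b|\sqrt{v_b}} .\tag{5}$$

At large separation $r$ they behave as $2v^{-1/2}\chi\chi\cos(\mu vr+\delta)$, where $\mu$ is the reduced mass. For $\Psi_b$ there is an extra factor $-1/\sqrt2$ in each of the two left-right orderings.

### C. Trap levels

Away from the collision, the separation moves in the potential $\mu\omega^2r^2/2$. The solution that decays at infinity is a parabolic cylinder function. Near $r=0$ it is a cosine with phase $\pi/4-\pi(E-\mathcal E_\gamma)/2\omega+O(\omega)$. Matching this phase to $\delta_\gamma$, as in Ref. [11], gives a ladder of levels

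$$\phi_\gamma(E)\equiv\frac{\pi(E-\mathcal E_\gamma)}\omega-\frac\pi2+2\delta_\gamma(E)=2\pi j+O(\omega).\tag{6}$$

We write $u_\gamma$ for the normalized state of a level, constructed in Appendix B. The solitons collide once in each time $\pi/\omega$, so $u_\gamma\simeq\sqrt{\omega/\pi}\,\Psi_\gamma$ near the trap center.

## III. Mixing between number configurations

### A. Reduction to a sum over trees

For any two sets of $N$ rapidities, define residues $R_j$ by

$$G(\zeta)=\prod_k\frac{\zeta-y_k}{\zeta-z_k}=1+\sum_j\frac{R_j}{\zeta-z_j}.\tag{7}$$

With $z_{jk}=z_j-z_k$, the density form factor is

$$F\equiv\sum_l\int_{x_l=0}\psi_{-y}\psi_z=\Big(\sum_jz_j-\sum_jy_j\Big)^2T,\tag{8}$$

$$T=\prod_{j<k}\big(1-z_{jk}^{-2}\big)\sum_{\text{trees}}\ \prod_{\text{edges }jk}\frac2{z_{jk}^2-1}\ \prod_jR_j^{\,d_j-2}.\tag{9}$$

The sum is over trees on the vertices $1,\dots,N$, and $d_j$ is the degree of vertex $j$. This is a tree expansion of Slavnov's form factor [9]. Similar expansions are used for diagonal form factors [13]. Appendix A proves it directly on the line. If $z$ is a single string, it reduces to the product of Ref. [10].

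Now let $y$ and $z$ be two-string states in different channels, each with zero total momentum. Then $\psi_{-y}=\psi_y^*$. The product $\psi_y^*\psi_z$ decays exponentially in every gap, because the two partitions have no cut in common.

The boost $z_j\to z_j+i\kappa/N$ multiplies $\psi_z$ by $e^{i\kappa X}$, so Eq. (8) becomes

$$\Big\langle\psi_y\Big|\sum_le^{i\kappa(X-x_l)}\Big|\psi_z\Big\rangle=-\kappa^2T .$$

The terms of order $\kappa^2$ give

$$\langle\psi_y|V|\psi_z\rangle=T .\tag{10}$$

We use this at generic velocities and extend the results by continuity.

### B. Two-soliton states of equal energy

Let the strings of $z$ have sizes $m_1$ and $m_2$. The prefactor in Eq. (9) vanishes for each pair of neighbors within a string. A tree therefore contributes only if it contains all $N-2$ such edges. Its one remaining edge joins the two strings.

The factors within a string of size $m$ give $2^{m-1}\prod_{d=2}^{m-1}(1-d^{-2})^{m-d}=m$. Those between the strings give $|\Lambda|^2$. Hence

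$$T=\frac{m_1m_2|\Lambda|^2\,W}{R_1^+R_1^-R_2^+R_2^-},\qquad W=\sum_{j\in1,\,k\in2}R_jR_k\left(\frac1{z_{jk}-1}-\frac1{z_{jk}+1}\right).\tag{11}$$

Here $R_\alpha^\pm$ are the residues at the two ends of string $\alpha$. They coincide for a single atom.

Energy conservation makes this double sum factorize. Define the quartic

$$A(\zeta)=\prod_{\text{strings of }z}\Big(\zeta-ip_\alpha-\frac{m_\alpha}2\Big)\prod_{\text{strings of }y}\Big(\zeta-ip_\beta+\frac{m_\beta}2\Big),$$

and define $B(\zeta)$ by reversing the signs of all four sizes. The product (7) telescopes along each string, so

$$A(\zeta)\,G(\zeta-\tfrac12)=B(\zeta)\,G(\zeta+\tfrac12).\tag{12}$$

For a string of energy $E_s$, the difference $(ip+m/2)^k-(ip-m/2)^k$ equals $m$, $2imp$ and $m/4-6E_s$ for $k=1,2,3$. The two states have the same atom number, momentum and energy. The roots of $A$ and $B$ thus have the same first three power sums, and $A-B=C$ is a constant. It is nonzero, since otherwise $G$ would be periodic and $y=z$.

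Let $R(\zeta)$ be the residue of $G$ at $\zeta$. On each half-shifted string, put

$$\rho(\zeta)=\big[R(\zeta+\tfrac12)-R(\zeta-\tfrac12)\big]/C .$$

Equation (12) gives $R(\zeta+\frac12)=A\rho$ and $R(\zeta-\frac12)=B\rho$. Shifting the summation variables in the two terms of $W$ in opposite directions, we find

$$W=\sum_{\zeta,\zeta'}\rho(\zeta)\rho(\zeta')\frac{A(\zeta)B(\zeta')-B(\zeta)A(\zeta')}{\zeta-\zeta'}=-C\sum_{\zeta,\zeta'}\rho(\zeta)\rho(\zeta')\frac{A(\zeta)-A(\zeta')}{\zeta-\zeta'} ,\tag{13}$$

with $\zeta$ on string 1 and $\zeta'$ on string 2.

The sum of $\rho$ over either string is zero. Only the mixed terms $\zeta^2\zeta'+\zeta\zeta'^2-4i\bar p\,\zeta\zeta'$ of the last quotient contribute, where $\bar p$ is the mean of the four velocities.

Set $S_0=\sum_{j\in1}R_j$ and $S_1=\sum_{j\in1}R_jz_j$. The first and second moments of $\rho$ on string 1 are $-S_0/C$ and $-2S_1/C$. On string 2 they have the opposite signs, because $G=1+O(\zeta^{-3})$. Thus $W=4S_0(S_1-i\bar pS_0)/C$, and

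$$\boxed{\ \langle\psi_y|V|\psi_z\rangle=\frac{4m_1m_2|\Lambda|^2}{C\,R_1^+R_1^-R_2^+R_2^-}\Big(\sum_{j\in1}R_j\Big)\Big(\sum_{j\in1}R_j\,(z_j-i\bar p)\Big).\ }\tag{14}$$

This holds for any two different two-soliton channels, including those with odd $N$. Each sum needs only as many terms as the smaller soliton of $z$ has atoms.

### C. Transfer to the $(N-1,1)$ configuration

Take string 1 to be the single atom, at $z_0=-i(N-1)q$. Its residue cancels from Eq. (14). We have $z_0-i\bar p=-i(3N-2)q/4$ and, using Eq. (4),

$$C=A(z_0-\tfrac12)=-iq\,n(n-1)(N-1)(1+4q^2).$$

The remaining factors are

$$|\Lambda_b|^2=\frac{n^2(1+4q^2)}{N^2q^2+(n-1)^2},\qquad R_2^+R_2^-=-\frac{\mathcal Q}{[(N-2)!]^2\,[N^2q^2+(n-1)^2]},$$

$$\mathcal Q=\prod_\pm\prod_{l=0}^{n-1}\Big[(q\pm p)^2+\Big(l+\frac{n-1}2\Big)^2\Big].$$

It follows that

$$\langle\psi_y|V|\psi_z\rangle=-\frac{n(3N-2)\,[(N-2)!]^2}{(n-1)\,\mathcal Q}.\tag{15}$$

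With the normalization (5), the amplitude $\tau=\langle\Psi_b|V|\Psi_a\rangle$ is

$$\boxed{\ \tau=\frac{2(3N-2)[(N-2)!]^2}{n^2(n-1)(N-1)\,\mathcal Q}\sqrt{\frac{p\,[N^2q^2+(n-1)^2]}{Nq\,(4p^2+n^2)(1+4q^2)}}\ .\ }\tag{16}$$

This is positive for every $p>0$. To leading order, one collision transfers the probability $\tau^2/g^8$. For $N=4$, where $3q^2=p^2+1/4$,

$$\tau=\frac5{3q^2(q^2+4)(4q^2+1)^2}\sqrt{\frac{p\,(16q^2+1)}{q\,(p^2+1)(4q^2+1)}} .\tag{17}$$

## IV. Results

### A. Phase matching and complete transfer

By Eq. (6), levels of the two ladders coincide when

$$D\equiv\phi_b-\phi_a=\frac{\pi N(N-2)^2g^2}{32}+2\delta_b-2\delta_a\in2\pi\mathbb Z+O(g^{-2}).\tag{18}$$

The phase shifts are

$$\delta_a=2\sum_{l=1}^{n-1}\arctan\frac l{2p}+\arctan\frac n{2p},\qquad \delta_b=\arctan\frac{n-1}{Nq}+\arctan\frac n{Nq}.$$

Unlike the condition of Ref. [4], Eq. (18) has no fitted parameter. It also contains the final-state phase $\delta_b$, which is of the same order in $g$ as $\delta_a$.

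Section II C indicates that two nearly degenerate levels have coupling $\Omega=\omega^3\tau/\pi$ and detuning $\omega\Delta/\pi$, where $\Delta$ is the offset of $D$ from resonance. An isolated pair of levels would then reach the transfer probability

$$P_{\max}=\frac{4\omega^4\tau^2}{\Delta^2+4\omega^4\tau^2}.\tag{19}$$

However, the pair is generally not isolated. For $N\ge6$ it always lies among the levels of three or more solitons, and the trap couples to those channels at the same order in $\omega$. Appendix B controls this leakage and proves the following statement.

**Complete transfer.** *Let $N\ge4$ be even, and fix any positive $p_0$, $\varepsilon$ and $L$. There are arbitrarily large $|g|$ with levels $u_a,u_b$ that satisfy Eq. (18) at a speed $|p-p_0|<\varepsilon$, and for which*

$$\Big\|e^{-iHt}u_a-e^{-iEt}\big(\cos\Omega t\;u_a-i\sin\Omega t\;u_b\big)\Big\|<\varepsilon,\qquad0\le\Omega t\le L .\tag{20}$$

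*Here $E$ is their common mean energy, $\Omega=\omega^3\tau/\pi$, and $\tau$ is given by Eq. (16).*

The evolution in Eq. (20) is that of the full $N$-body Hamiltonian. The statement gives resonances near every speed. It does not cover every solution of Eq. (18), since a third channel can be accidentally resonant.

As $\omega\to0$, the solitons in $u_b$ are found on opposite sides of the trap with probability tending to one. This state is therefore the equal superposition of $N-1$ atoms on the left with one on the right, and its mirror image. The uncertainty in the number of atoms on the right, which is the entanglement measure of Ref. [4], approaches

$$\Delta N_R(t)=(N/2-1)\,|\sin\Omega t| .$$

### B. Dependence on atom number and coupling

Full conversion takes $\pi g^4/2\tau$ collisions, or a time $\pi^2g^4/2\tau$ in oscillator units.

At fixed $p$ we have $(q\pm p)^2=O(N)$. Hence $\mathcal Q$ is within a bounded factor of $[\Gamma(\frac{3n-1}2)/\Gamma(\frac{n-1}2)]^4$, and Stirling's formula gives

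$$\ln\tau=-N\ln(27/16)+O(\ln N).\tag{21}$$

The same ratio of Gamma functions bounds $\mathcal Q$ from below for all $p$, so no choice of speed avoids this suppression. The resonance exists for every even $N$, but in a weak trap it is exponentially slow for large solitons.

Since $\tau$ is bounded in $p$, the transfer per collision also vanishes as $|g|\to\infty$. The simulations of Ref. [4] show the opposite trend. At $g=-3.39$ and $p=3/|g|$ they reach maximal transfer after about 16 collisions, whereas Eq. (17) gives $\tau/g^4\approx2\times10^{-3}$. This coupling is only moderately large, and those authors report that their basis is not converged there. A basis cutoff itself breaks integrability and may explain the faster transfer, but we have not tested this.

### C. Displaced solitons

We now argue at leading order, without error bounds. The initial state of Ref. [4] consists of two solitons displaced by $\pm x_0$ in oscillator units, so that $p=x_0/|g|$. Their relative motion is a coherent state with $Nx_0^2/2$ quanta on average, spread over many levels of ladder $a$.

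From one level to the next, $D$ changes by $4\omega\,d(\delta_b-\delta_a)/dE$. This derivative vanishes only at isolated energies, because $\delta_a$ has a branch point at $\mathcal E_a$ and $\delta_b$ does not. The step is thus of order $\omega$, while the width in Eq. (19) is of order $\omega^2$. Each resonance splits into a comb, with one line for each level.

At fixed $g$, only one level is converted. The levels are two quanta apart, so for $x_0\gg1$ the largest yield is twice the peak Poisson weight,

$$P_b\simeq\frac2{x_0\sqrt{\pi N}} .\tag{22}$$

A slow sweep of $g$ takes each level through its own line. Let $D$ change by $\omega^4\tau^2/\beta$ per collision. The Landau–Zener formula [14] then gives, for every level,

$$P_b=1-e^{-2\pi\beta}.\tag{23}$$

The populated lines span a range of order $1/|g|$ in $D$, so the sweep takes of order $\beta|g|^7$ collisions. At generic energies, the golden-rule loss to other channels is of order $g^{-8}$ per collision, or $\beta/|g|$ in total. The yield therefore approaches one for $1\ll\beta\ll|g|$.

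## V. Conclusions and outlook

The coupling behind the transfer resonance of Ref. [4] can be evaluated exactly. Conservation of atom number, momentum and energy reduces it to two short sums, and to a single product when one outgoing soliton is an atom. For every even $N\ge4$, we have proved that suitable resonances convert a level of two equal solitons completely into the $(N-1,1)$ superposition in the weak-trap limit.

The price is a time that grows exponentially with $N$. Moving one atom at a time through the intermediate channels may be faster, and Eq. (14) gives the amplitude of every such step. Error bounds for the swept protocol remain open. An experimental estimate would also have to include decoherence and the three-body terms generated by transverse confinement [8].

## Appendix A: Proof of the tree formula

Each term of the integrand in Eq. (8) is a constant times $\exp\sum_j\xi_jx_j$, where $\xi_j$ is the difference of one $z$ and one $y$. With $x_l=0$, its integral is

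$$\prod_{j<l}\frac1{\xi_1+\dots+\xi_j}\ \prod_{j>l}\frac{-1}{\xi_j+\dots+\xi_N}.$$

This defines $F$ as a rational function, equal to the convergent integral for the states of Sec. III. We use induction on $N$, in the manner of the form-factor recursions of Ref. [15]. For $N=1$, both sides of Eq. (8) equal 1. For $N\ge2$ we regard both as functions of $y_N$, with the other variables generic.

We first need an orthogonality relation. For $j\ge2$ atoms with equal sums of $z$ and $y$, the overlap of $\psi_{-y}$ and $\psi_z$ over the gaps vanishes. Indeed, the rule $\int_0^\infty e^{\xi x}dx=-1/\xi$ respects integration by parts. Green's identity and the boundary conditions then show that the overlap times the energy difference is zero, and the energies are generically different.

It follows that $F=0$ when $\sum z=\sum y$. It also follows that $F$ has no pole where a partial sum of $j\ge2$ exponents vanishes, since the residue contains such an overlap as a factor. The poles at $y_N=y_k$ cancel by symmetry. Only simple poles at $y_N=z_j$ remain, and $F$ is bounded as $y_N\to\infty$.

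Let $\epsilon=z_N-y_N\to0$ and $\zeta=z_N$. Write $Q_z,Q_y$ for the monic polynomials with the remaining rapidities as roots. The singular terms have $\xi_1=\epsilon$ or $\xi_N=\epsilon$, and give

$$F_N\sim\frac{Q_z(\zeta+1)Q_y(\zeta-1)-Q_z(\zeta-1)Q_y(\zeta+1)}{\epsilon\,Q_z(\zeta)Q_y(\zeta)}\,F_{N-1}.\tag{A1}$$

In Eq. (9) we have $R_N\sim\epsilon G(\zeta)$, where now $G=Q_y/Q_z$. Only trees in which $N$ is a leaf are singular. Summing over the vertex to which this leaf is attached gives

$$\sum_{k<N}\frac{2R_k}{(\zeta-z_k)^2-1}=G(\zeta-1)-G(\zeta+1).$$

The prefactor of Eq. (9) supplies $Q_z(\zeta+1)Q_z(\zeta-1)/Q_z(\zeta)^2$. Thus $T$ also obeys Eq. (A1).

Each $R_j$ is proportional to $z_j-y_N$, and $\sum_j(d_j-2)=-2$. So $T$ has no other poles and is $O(y_N^{-2})$ at infinity. By symmetry in $z$, the difference between the two sides of Eq. (8) is entire and bounded in $y_N$. It vanishes when $\sum z=\sum y$, and is therefore zero. ∎

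## Appendix B: Proof of complete transfer

All energies lie in a compact interval above $\mathcal E_a$ that contains no threshold. We construct the levels, reduce Eq. (20) to a spectral estimate, and prove that estimate by averaging over neighboring resonances.

### 1. Construction of the levels

Let $\chi_m^\omega$ be the internal ground state of $m$ trapped atoms. The untrapped ground state is isolated and $V\ge0$. Standard perturbation theory and Agmon estimates [16] therefore give an energy shift $O(\omega^2)$ and $\chi_m^\omega=\chi_m+\omega^2\chi_m'+O(\omega^4)$ in an exponentially weighted $H^1$ norm.

For one ordering of two solitons, $V=V_1+V_2+\mu r^2/2$, where $V_1,V_2$ are the internal parts. Let $\Psi^{\rm as}$ be the large-$r$ form of $\Psi_\gamma$. Let $\Psi^\omega=\chi^\omega\chi^\omega w(r)$ solve the equation for separated trapped solitons, with $w$ decaying at infinity.

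We define a level $E_\gamma$ as an energy at which $w$ can be given the same value and slope at $r=0$ as the radial factor of $\Psi^{\rm as}$. The levels are continuous in $\omega$ and obey Eq. (6).

Set $J=\theta\big(r-4\sqrt{1+V_1+V_2}\big)$, where $\theta$ rises smoothly from 0 to 1 on $[0,1]$. This cutoff is symmetric within each soliton and vanishes where the solitons touch. Hence

$$u_\gamma=\mathcal N\big(\Psi_\gamma-J\Psi^{\rm as}+J\Psi^\omega\big)$$

satisfies all boundary conditions. For $b$, the terms with $J$ are summed over both orderings. The WKB form of $w$ gives $\mathcal N^2=(\omega/\pi)[1+o(1)]$. Direct substitution yields

$$(H-E_\gamma)u_\gamma=\mathcal N\big\{\omega^2V(\Psi_\gamma-J\Psi^{\rm as})+[H_0,J](\Psi^\omega-\Psi^{\rm as})\big\}=\mathcal N\omega^2\big[s_\gamma+O(\omega^2)\big].\tag{B1}$$

Both terms in braces decay exponentially in every gap. For the second, note that the internal size is comparable to $r$ on the support of $\nabla J$, while the expansion of $w$ in $\omega^2$ has remainders polynomial in $r$. The source $s_\gamma$ is thus even, exponentially decaying and smooth in energy.

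Equation (B1) gives $\langle u_\gamma|H|u_\gamma\rangle=E_\gamma+O(\omega^3)$. We call two levels *resonant* when these expectation values have a common value $E$.

Taking $\Psi_b$ at energy $E_a$, we have $\langle\Psi_b|H-E_a|u_a\rangle=\omega^2\langle\Psi_b|V|u_a\rangle$. Comparison with Eq. (B1) as $\omega\to0$ shows that $\langle\Psi_b|s_a\rangle=\tau$. Also $\langle u_a|u_b\rangle=O(\omega)$. If $P$ projects onto a resonant pair, then

$$P(H-E)P=\Omega\big(|u_a\rangle\langle u_b|+|u_b\rangle\langle u_a|\big)+o(\omega^3).\tag{B2}$$

### 2. Reduction to a spectral estimate

Let $\Pi$ be the spectral projector of $H$ onto $|H-E|\le\omega^{3/2}$. Duhamel's formula expresses $e^{-iHt}P-e^{-iPHPt}P$ as a time integral containing $(1-P)HP$, whose norm is $O(\omega^{5/2})$.

For $\Omega t\le L$, one integration by parts bounds the part outside $\Pi$ by $O(\omega)$. The part inside $\Pi$ is at most a constant times

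$$L\,\omega^{-1/2}\max_{s=s_a,s_b}\|\Pi(1-P)s\|+o(1).$$

Since $\|(1-\Pi)P\|=O(\omega)$ and $\|Ps\|=O(\omega^{1/2})$,

$$\|\Pi(1-P)s\|^2=\|\Pi s\|^2-\frac\omega\pi\big(|\langle\Psi_a|s\rangle|^2+|\langle\Psi_b|s\rangle|^2\big)+o(\omega).\tag{B3}$$

It remains to find resonances at which the right-hand side is an arbitrarily small multiple of $\omega$ for both sources.

### 3. Propagation over half a period

In a channel with $K$ solitons, let $\delta_\gamma$ be the sum of the pair phase shifts. Let $U_\omega$ act on string states as multiplication by

$$\exp\big[-i\pi\mathcal E_\gamma/\omega-i\pi(K-1)/2+2i\delta_\gamma\big].$$

We show that, for every fixed even state $f$,

$$\|e^{-i\pi H/\omega}f-U_\omega f\|\to0 .\tag{B4}$$

By completeness, it suffices to follow a packet in one channel, with a smooth, compactly supported amplitude $h$ and distinct velocities. Stationary phase in Eq. (2) shows that, as $t\to\pm\infty$, its untrapped evolution approaches freely moving solitons with amplitude $he^{\pm i\delta_\gamma}$. For fixed $t_0$, $e^{-iHt_0}$ converges strongly to $e^{-iH_0t_0}$.

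For $t_0\le t\le\pi/\omega-t_0$, compare the true state with a product of states $\chi^\omega$ whose centers move as oscillators. Each separation evolves as $r\cos\omega t+v\ell$, where $\ell=\omega^{-1}\sin\omega t$ and $v$ is bounded away from zero. By nonstationary phase, the part of this state in which any ordered separation is below a small multiple of $\ell$ has $H^1$ norm $O(\ell^{-2})$.

Multiply the comparison state by one cutoff $J$ for each neighboring pair. It then satisfies the boundary conditions and solves the Schrödinger equation up to $O(\ell^{-2})$. The accumulated error is $O(1/t_0)$.

Half an oscillator period acts as a reflection times $e^{-i\pi(K-1)/2}$. The internal states contribute $e^{-i\pi\mathcal E_\gamma/\omega}[1+O(\omega)]$. At time $\pi/\omega-t_0$ we therefore have the mirror image of the incoming form of $U_\omega f$. Evolve for the remaining time, then let $\omega\to0$ and finally $t_0\to\infty$. Reflection acts trivially on even states, which proves Eq. (B4).

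### 4. Exclusion of other channels

Fix an energy $E_*$. Choose reference frequencies $\tilde\omega\to0$ at which $D(E_*)$ is exactly a multiple of $2\pi(n-1)^2$, and call the Hamiltonians $\tilde H$. Pass to a subsequence along which every $e^{i\pi\mathcal E_\gamma/\tilde\omega}$ converges.

On even states, both $e^{i\pi\tilde H/\tilde\omega}$ and the resolvent of $\tilde H$ now converge strongly. By the Stone–Weierstrass theorem, the joint distribution of $\tilde H$ and $e^{i\phi_a(\tilde H)}$ in a fixed even state converges to that of $H_0$ and $e^{i\vartheta_\gamma}$. Modulo $2\pi$,

$$\vartheta_\gamma=\lim\frac{\pi(\mathcal E_\gamma-\mathcal E_a)}{\tilde\omega}+\frac{\pi(K-2)}2+2\delta_a-2\delta_\gamma .$$

For all but countably many $E_*$, every channel other than $a$ and $b$ has $\vartheta_\gamma\notin2\pi\mathbb Z$ almost everywhere on the shell of energy $E_*$. There are two cases.

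For $\gamma=(n+l,n-l)$ with $0<l<n-1$, we have $\mathcal E_a-\mathcal E_\gamma=Nl^2/8$. Our choice of $\tilde\omega$ gives

$$\vartheta_\gamma(E_*)=2(\delta_a-\delta_\gamma)-\frac{2l^2}{(n-1)^2}(\delta_a-\delta_b).$$

This is analytic in $E_*$. It is not constant, because only $\delta_a$ has a branch point at $\mathcal E_a$.

For $K\ge3$, the shell has positive dimension, and $\delta_\gamma$ is analytic for each ordering of the velocities. On large shells it tends to zero at fixed direction, but is at least $\pi/2$ in the limit where two velocities meet. By analyticity in the shell radius, it is nonconstant on all but a discrete set of shells. Its level sets then have measure zero.

We choose such an $E_*$ close to the energy corresponding to $p_0$.

### 5. Averaging over neighboring resonances

Fix a small $\eta>0$. There are $(\eta^2/\tilde\omega)[1+o(1)]$ reference levels $E_j$ of ladder $a$ with $|E_j-E_*|\le\eta^2$. Each has $D=O(\eta^2)$ modulo $2\pi$. By Eq. (18) and continuity, each becomes exactly resonant at some $\omega_j=\tilde\omega+O(\eta^2\tilde\omega^2)$. Its energy moves by $O(\eta^2\tilde\omega)$. Let $\Pi_j$ be the projector of Sec. 2 at this resonance.

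Because $H_0$ is bounded below, a double commutator gives $H_0V+VH_0\ge-c(V+1)$ for some constant $c$. Expanding $\|H\varphi\|^2$ then shows that $\omega^2\|V\varphi\|=O(1)$ for unit vectors $\varphi$ in the range of $\Pi_j$. Such vectors therefore satisfy $\|(\tilde H-E_j)\varphi\|=O(\eta^2\tilde\omega)$. Hence, for every $f$,

$$\|\Pi_jf\|\le[1+O(\eta)]\,\|\Gamma_jf\|,\qquad\Gamma_j=\frac{\eta\tilde\omega}{\tilde H-E_j+i\eta\tilde\omega}.\tag{B5}$$

By Eq. (6), up to a uniform $o(1)$, $\sum_j\Gamma_j^\dagger\Gamma_j$ is bounded by $\mathcal L_\eta(\phi_a(\tilde H))$ times a cutoff to any slightly larger energy window. Here

$$\mathcal L_\eta(\phi)=\sum_{k\in\mathbb Z}\frac{\pi^2\eta^2}{(\phi-2\pi k)^2+\pi^2\eta^2}\le1+O(\eta^2).$$

For fixed, even, exponentially decaying $f$, Sec. 4 gives

$$\limsup_{\tilde\omega\to0}\frac{\operatorname{avg}_j\|\Gamma_jf\|^2}{\tilde\omega}\le\frac1{\eta^2}\int_{E_*-\eta^2}^{E_*+\eta^2}dE\sum_\gamma\int_{\rm shell}\mathcal L_\eta(\vartheta_\gamma)\,d\nu_\gamma ,\tag{B6}$$

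where $d\nu_\gamma$ is the spectral density of $f$ for $H_0$ in channel $\gamma$.

These densities are continuous and locally bounded. Indeed, $|\Lambda|\ge1$, and Eq. (2) is entire in the velocities, so Cauchy's formula bounds its growth in the gaps by an arbitrarily weak exponential.

Now let $\eta\to0$. Since $\mathcal L_\eta\to0$ off $2\pi\mathbb Z$, all channels except $a$ and $b$ drop out by dominated convergence. These two have densities $|\langle\Psi_\gamma|f\rangle|^2/2\pi$. The upper limit of the right-hand side of Eq. (B6) is therefore at most

$$\frac1\pi\big(|\langle\Psi_a|f\rangle|^2+|\langle\Psi_b|f\rangle|^2\big).$$

The sources depend on energy, but this does not change the limit. The Cauchy–Schwarz inequality gives

$$\|\Gamma_j[s(E_j)-s(E_*)]\|^2\le\eta^2\int_{E_*-\eta^2}^{E_*+\eta^2}\|\Gamma_j\,\partial_Es\|^2\,dE ,$$

and by Eq. (B6) the average of this is $O(\eta^4\tilde\omega)$. Retuning to $\omega_j$ changes $s$ by only $O(\tilde\omega)$ in norm.

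Equations (B3), (B5) and (B6) now show that the average over $j$ of

$$\omega_j^{-1}\sum_{s=s_a,s_b}\|\Pi_j(1-P)s\|^2$$

tends to zero when first $\tilde\omega\to0$ and then $\eta\to0$. Its terms are nonnegative, so some resonance makes both arbitrarily small. Section 2 and Eq. (B2) then give Eq. (20). ∎
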